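\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gldim}{gldim}

\title{Modular skew group algebras: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Liping Li's criteria for a skew group algebra $\Lambda G$ in arbitrary characteristic to have finite global dimension, to be an Auslander algebra, or to have finite representation type. The original proof depends on the classification of representation-finite algebras with two simple modules. We replace this classification by the cross-ratio of four lines in a plane. We also give a short derivation of Li's description of representation-finite transporter categories.
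\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p \geqslant 0$, a connected basic finite-dimensional $k$-algebra $\Lambda$, and a finite group $G$ acting on $\Lambda$ by algebra automorphisms. If $|G|$ is invertible in $k$, Reiten and Riedtmann \cite{RR} showed that the skew group algebra $\Lambda G$ has finite global dimension, is an Auslander algebra, or has finite representation type exactly when $\Lambda$ has the same property. In the modular case the answer involves a Sylow $p$-subgroup $S$ and its algebra of invariants $\Lambda^S$. The following is the main theorem of Li's paper \cite[Theorem 1.1]{Li1}.

\begin{theorem}\label{main}
Let $S$ be a Sylow $p$-subgroup of $G$, and let $E$ be an $S$-stable complete set of primitive orthogonal idempotents of $\Lambda$.
\begin{enumerate}
\item The global dimension of $\Lambda G$ is finite if and only if that of $\Lambda$ is finite and $S$ acts freely on $E$. In that case $\gldim \Lambda G = \gldim \Lambda = \gldim \Lambda^S$.
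\item $\Lambda G$ is an Auslander algebra if and only if $\Lambda$ is one and $S$ acts freely on $E$.
\item Assume that $p \neq 2,3$ and that $\Lambda$ is not local. Then $\Lambda G$ is representation-finite if and only if $\Lambda^S$ is representation-finite and $S$ acts freely on $E$. If the $\Lambda^S$-bimodule $\Lambda$ has a direct summand isomorphic to $\Lambda^S$, this equivalence also holds with $\Lambda$ in place of $\Lambda^S$.
\end{enumerate}
\end{theorem}

Connectedness is a standing assumption in \cite{Li1}. It is used only in (3), where it cannot be dropped: consider a group of order $p$ acting trivially on $k \times k$.

The hard point is that finite representation type forces the action to be free. Given a cyclic subgroup $H \leqslant S$ fixing a member of $E$, Li forms a corner of $\Lambda H$ with two simple modules. He compares it with the Bongartz--Gabriel list \cite{BG} of representation-finite algebras of this kind, and excludes the surviving candidate by a computation. We know of no other proof of (3) in the literature. Global dimensions of skew group rings were studied earlier by Yi \cite{Yi}. Part (1) was extended to certain crossed products in \cite{Li2}, where one direction uses the strong no loop theorem.

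We keep Li's reduction to a cyclic subgroup, but pass to quotients instead of corners. Suppose that an element $g$ of order $p \geqslant 5$ fixes a vertex of the quiver of $\Lambda$, and choose a neighbouring vertex. If $g$ moves the neighbour, the four subspace algebra is a quotient of $\Lambda$. If $g$ fixes it, the triangular matrix algebra over $k[x]/(x^p)$ is a quotient of $\Lambda\langle g\rangle$. In both cases a cross-ratio distinguishes infinitely many modules of the same dimension. This dichotomy is our main contribution. The homological statements reduce to a dimension count and the induction of a single module, so we need none of the criteria in \cite{Li1} for a $\Lambda S$-module to be projective or injective.

The two quotient algebras are well known to be representation-infinite; see \cite{GP} and \cite{HM}. For the second we use a family of Buchet and Escolar \cite[Section 3.1]{BE}, with its grading forgotten. The transfer arguments of Section 2 are standard and go back to Higman \cite{Hi}; see also \cite{RR, Li1}. The structure of $\Lambda S$ for a free action is also known \cite[Proposition 3.5]{Li1}. We prove all of these facts, assuming only textbook material on finite-dimensional algebras \cite{ARS}.

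Li applied his result to the transporter category $G \propto \mathcal{P}$ of a $G$-poset $\mathcal{P}$, obtaining the next theorem \cite[Theorem 1.2]{Li1}. Its proof can be shortened as well, by looking only at the minimal and maximal elements of $\mathcal{P}$.

\begin{theorem}\label{transporter}
Assume $p \neq 2,3$, and let $G$ act on a finite connected poset $\mathcal{P}$. Then $G \propto \mathcal{P}$ is representation-finite precisely in the following cases:
\begin{enumerate}
\item $|G|$ is invertible in $k$ and the incidence algebra $k\mathcal{P}$ is representation-finite;
\item $\mathcal{P}$ is a single point and $kG$ is representation-finite.
\end{enumerate}
\end{theorem}

Section 2 collects the transfer arguments, Section 3 proves Theorem \ref{main}, and Section 4 proves Theorem \ref{transporter}. The Koszul results of \cite{Li1} are independent of these theorems and are not treated here.

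Modules are finite-dimensional left modules. We write $\Lambda G = \bigoplus_{g \in G} \Lambda g$, with $g\lambda = g(\lambda)g$, and regard $\Lambda$ as a $\Lambda G$-module by $\lambda g \cdot \mu = \lambda g(\mu)$. The radical of $\Lambda$ is $\mathfrak{r}$, the quotient $\Lambda/\mathfrak{r}$ is $\overline{\Lambda}$, and $T_2(k)$ is the algebra of lower triangular $2 \times 2$ matrices. If $p=0$, then $S=1$. Quotients of representation-finite algebras are representation-finite. By the Krull--Schmidt theorem, such algebras have only finitely many modules of each dimension, up to isomorphism.

\section{Passing to subgroups}

\begin{lemma}\label{transfer}
Let $A$ and $B$ be finite-dimensional algebras. Let $F$ be an additive functor from $A$-modules to $B$-modules and $F'$ an additive functor in the other direction, such that every $A$-module $X$ is a summand of $F'FX$. If $B$ is representation-finite, then so is $A$.
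\end{lemma}

\begin{proof}
Let $Y$ be the direct sum of the indecomposable $B$-modules. Every indecomposable $A$-module is a summand of some $(F'Y)^m$, and hence of $F'Y$.
\end{proof}

For $H \leqslant G$, the algebra $\Lambda G$ is free over $\Lambda H$ on either side. Restriction and induction $\Lambda G \otimes_{\Lambda H} -$ are therefore exact and preserve projectives, so neither increases projective dimension.

\begin{proposition}\label{subgroup}
Let $H \leqslant G$.
\begin{enumerate}
\item We have $\gldim \Lambda H \leqslant \gldim \Lambda G$. If $\Lambda G$ is representation-finite, so is $\Lambda H$.
\item If $|G:H|$ is invertible in $k$, the global dimensions are equal, and $\Lambda G$ is representation-finite whenever $\Lambda H$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Lambda G = \Lambda H \oplus \bigoplus_{g \notin H} \Lambda g$ as $\Lambda H$-bimodules, every $\Lambda H$-module $X$ is a summand of the restriction of $\Lambda G \otimes_{\Lambda H} X$. If the index is invertible, every $\Lambda G$-module $M$ is a summand of $\Lambda G \otimes_{\Lambda H} M$, because multiplication has the $\Lambda G$-linear section
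\[
m \longmapsto \frac{1}{|G:H|} \sum_{gH \in G/H} g \otimes g^{-1}m .
\]
Now compare projective dimensions and apply Lemma \ref{transfer}.
\end{proof}

An algebra $A$ has \emph{dominant dimension at least $2$} if the first two terms of the minimal injective resolution of ${}_AA$ are projective. Equivalently, for some $m \geqslant 1$ there is an exact sequence $0 \to A^m \to I_0 \to I_1$ with $I_0$ and $I_1$ both projective and injective. (The first two minimal terms are summands of $I_0$ and $I_1$.) An \emph{Auslander algebra} is an algebra with this property and with global dimension at most $2$.

\begin{proposition}\label{dominant}
$\Lambda G$ has dominant dimension at least $2$ if and only if $\Lambda$ does.
\end{proposition}

\begin{proof}
For a $\Lambda$-module $X$, the map $\theta \mapsto \sum_{g \in G} g \otimes \theta(g^{-1})$ is a $\Lambda G$-isomorphism $\Hom_\Lambda(\Lambda G, X) \to \Lambda G \otimes_\Lambda X$. So induction from $\Lambda$ and restriction to $\Lambda$ are each right adjoint to the other. Being exact, both preserve injectives. They also preserve projectives and nonzero free modules, so each carries a sequence as above to another one.
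\end{proof}

\section{Fixed idempotents and free actions}

We begin with the two algebras that obstruct finite representation type.

\begin{lemma}\label{lines}
The following algebras are representation-infinite:
\begin{enumerate}
\item the path algebra of a star with four arrows, all pointing towards the centre or all pointing away from it;
\item $T_2(k) \otimes_k k[x]/(x^n)$ for $n \geqslant 4$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a plane with basis $a,b$, consider for $t \in k$ the four lines
\begin{equation}\label{four}
ka, \qquad kb, \qquad k(a+b), \qquad k(a+tb).
\end{equation}
A linear automorphism preserving each of the first three is a scalar. Hence different values of $t$ give non-isomorphic ordered quadruples. The inclusions of these lines in the plane prove (1) for the first orientation, and their duals prove it for the second.

A module over the algebra in (2) is a homomorphism between two $k[x]/(x^n)$-modules. Let $U$ be generated by $u$ and $v$ subject to $x^4u = 0 = x^2v$, so that it has basis $u, xu, x^2u, x^3u, v, xv$. Define $f_t \colon U \to U$ by
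\[
f_t(u) = xu + tv, \qquad f_t(v) = x^2u + xv .
\]
This respects the two relations. Writing $\ker x^i$ for the kernel of $x^i$ on $U$, we have $x^3U = \langle x^3u \rangle$ and
\begin{align*}
x^2U &= \langle x^2u,\ x^3u \rangle, & \ker x &= \langle xv,\ x^3u \rangle, \\
f_t(\ker x^2) &= \langle x^2u + xv,\ x^3u \rangle, & f_t(xU) &= \langle x^2u + t\,xv,\ x^3u \rangle .
\end{align*}
Modulo $x^3U$, these are the lines \eqref{four} with $a = x^2u$ and $b = xv$. An isomorphism from $f_t$ to $f_{t'}$ is a pair of automorphisms $\alpha, \beta$ of $U$ with $\beta f_t = f_{t'}\alpha$. Then $\beta$ preserves $x^3U$ and carries the four subspaces for $t$ to those for $t'$, so $t = t'$. We have found infinitely many non-isomorphic modules of dimension $12$.
\end{proof}

For the rest of this section, $S$ and $E$ are as in Theorem \ref{main}.

\begin{proposition}\label{fixed}
Suppose that $S$ does not act freely on $E$.
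\begin{enumerate}
\item The global dimension of $\Lambda G$ is infinite.
\item If $p \neq 2,3$ and $\Lambda$ is not local, then $\Lambda G$ is representation-infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $p>0$, and some $g \in S$ of order $p$ fixes some $e \in E$. Put $H = \langle g \rangle$, so that $kH \cong k[x]/(x^p)$ with $x = g-1$. By Proposition \ref{subgroup} it suffices to treat $\Lambda H$.

(1) Since $\Lambda H$ is a free left module over the local algebra $kH$, every projective $\Lambda H$-module is free over $kH$, and so has dimension divisible by $p$. By taking alternating sums, the same divisibility holds for every module of finite projective dimension. But $\overline{\Lambda}e$ is a $\Lambda H$-module of dimension $1$.

(2) Write $\Lambda/\mathfrak{r}^2 = kE \oplus V$, where $kE$ is the span of $E$ and $V = \mathfrak{r}/\mathfrak{r}^2$. The quiver of $\Lambda$ has vertex set $E$, with $\dim d'Vd$ arrows from $d$ to $d'$. The algebra $\Lambda/\mathfrak{r}^2$ is its path algebra modulo all paths of length two. As $\Lambda$ is connected and not local, an arrow joins $e$ to some vertex $e' \neq e$.

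\emph{Case I: $g(e') \neq e'$.} Since $p \geqslant 5$, the vertices $e', g(e'), g^2(e'), g^3(e')$ are distinct. Since $g$ maps $d'Vd$ onto $g(d')Vg(d)$, they are all joined to $e$ by arrows in the same direction. Choose one such arrow for each, and factor all other vertices and arrows out of $\Lambda/\mathfrak{r}^2$. The quotient is an algebra as in Lemma \ref{lines}(1). Thus $\Lambda$ is representation-infinite, and so is $\Lambda H$ by Proposition \ref{subgroup}.

\emph{Case II: $g(e') = e'$.} After interchanging $e$ and $e'$ if necessary, $e'Ve \neq 0$. The operator $g-1$ is nilpotent on this space, so there is a nonzero linear form $\varphi$ on $e'Ve$ with $\varphi \circ g = \varphi$. Since $V^2 = 0$, the formula
\[
\sum_{d \in E} c_d\, d + w \ \longmapsto\ \begin{pmatrix} c_e & 0 \\ \varphi(e'we) & c_{e'} \end{pmatrix} \qquad (c_d \in k,\ w \in V)
\]
defines a surjective algebra homomorphism $\pi \colon \Lambda \to \Lambda/\mathfrak{r}^2 \to T_2(k)$. It satisfies $\pi \circ g = \pi$. Hence $\lambda h \mapsto \pi(\lambda) \otimes h$ is a surjective algebra homomorphism $\Lambda H \to T_2(k) \otimes_k kH$, and Lemma \ref{lines}(2) applies.
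\end{proof}

\begin{proposition}\label{free}
If $S$ acts freely on $E$, then $\Lambda S$ is isomorphic to the matrix algebra $M_{|S|}(\Lambda^S)$, and $\gldim \Lambda S \leqslant \gldim \Lambda$.
\end{proposition}

\begin{proof}
Let $\epsilon$ be the sum of one idempotent from each $S$-orbit in $E$. The $s(\epsilon)$, for $s \in S$, are orthogonal idempotents with sum $1$. Consider the $\Lambda S$-linear map
\[
\Lambda S \longrightarrow \Lambda^{\oplus |S|}, \qquad a \longmapsto \big(a \cdot s(\epsilon)\big)_{s \in S}.
\]
If $\sum_{h \in S} \lambda_h h$ is in the kernel, orthogonality gives $\lambda_h\, (hs)(\epsilon) = 0$ for all $h$ and $s$. Summing over $s$ gives $\lambda_h = 0$. The map is thus injective, and it is bijective by dimension. The endomorphisms of the $\Lambda S$-module $\Lambda$ are the right multiplications by elements of $\Lambda^S$. Therefore $\Lambda S \cong \End_{\Lambda S}(\Lambda S)^{\mathrm{op}} \cong M_{|S|}(\Lambda^S)$.

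The same argument applies to $\overline{\Lambda}$ and the image of $\epsilon$. Since $\overline{\Lambda}^S$ is a product of copies of $k$, it shows that $\overline{\Lambda}S$ is semisimple. This algebra is the quotient of $\Lambda S$ by the nilpotent ideal $\mathfrak{r}S$. So every simple $\Lambda S$-module is a summand of $\overline{\Lambda}S \cong \Lambda S \otimes_\Lambda \overline{\Lambda}$, an induced module, whose projective dimension is at most $\gldim \Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If the action is not free, then $\gldim \Lambda G = \infty$ by Proposition \ref{fixed}. If it is free, Propositions \ref{subgroup} and \ref{free} give
\[
\gldim \Lambda \leqslant \gldim \Lambda G = \gldim \Lambda S \leqslant \gldim \Lambda ,
\]
and $\gldim \Lambda S = \gldim \Lambda^S$ by Morita equivalence.

(2) By (1), we have $\gldim \Lambda G \leqslant 2$ if and only if $\gldim \Lambda \leqslant 2$ and the action is free. Combine this with Proposition \ref{dominant}.

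(3) If the action is not free, then $\Lambda G$ is representation-infinite by Proposition \ref{fixed}. Suppose it is free. By Propositions \ref{subgroup} and \ref{free}, $\Lambda G$ is representation-finite if and only if $\Lambda^S$ is, and in that case $\Lambda$ is too. Under the bimodule hypothesis, every $\Lambda^S$-module $X$ is a summand of the restriction of $\Lambda \otimes_{\Lambda^S} X$. By Lemma \ref{transfer}, finite representation type then passes back from $\Lambda$ to $\Lambda^S$.
\end{proof}

\section{An application to transporter categories}

Let $G$ act on a finite connected poset $\mathcal{P}$. The objects of $G \propto \mathcal{P}$ are the elements of $\mathcal{P}$. A morphism $x \to y$ is an element $g \in G$ with $g(x) \leqslant y$, and morphisms are composed by multiplication in $G$. The incidence algebra $k\mathcal{P}$ has a basis of symbols $[x \leqslant y]$, with $[y \leqslant z][x \leqslant y] = [x \leqslant z]$ and all other products zero. Sending $g \colon x \to y$ to $[g(x) \leqslant y]\,g$ identifies the category algebra of $G \propto \mathcal{P}$ with $(k\mathcal{P})G$, as Xu observed \cite{Xu}.

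The use of extremal elements in the next lemma is borrowed from the fixed point theory of posets; compare \cite{DPR}.

\begin{lemma}\label{poset}
If $\mathcal{P}$ has an automorphism $g$ of prime order without fixed points, then $k\mathcal{P}$ is representation-infinite.
\end{lemma}

\begin{proof}
Let $Q$ be the quiver whose vertices are the minimal and the maximal elements of $\mathcal{P}$, with an arrow $x \to y$ whenever $x < y$. For each $z \in \mathcal{P}$, the minimal elements $\leqslant z$ and the maximal elements $\geqslant z$ all lie in one component of $Q$. Comparable elements determine the same component, so $Q$ is connected.

The automorphism $g$ fixes no vertex and no arrow of $Q$. Its order therefore divides both the number of vertices and the number of arrows, so these numbers cannot differ by $1$. Thus $Q$ is not a tree, and it has an arrow whose removal leaves it connected. Put $k$ at every vertex, a scalar $t$ on this arrow, and the identity on all other arrows. These representations are pairwise non-isomorphic, so $kQ$ is representation-infinite.

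Since $Q$ has no path of length two, $kQ = e(k\mathcal{P})e$, where $e$ is the sum of the idempotents $[x \leqslant x]$ over the vertices of $Q$. Every $kQ$-module $X$ is isomorphic to $e\big((k\mathcal{P})e \otimes_{kQ} X\big)$, and Lemma \ref{transfer} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{transporter}]
If $|G|$ is invertible in $k$, apply Proposition \ref{subgroup} with $H = 1$. If $\mathcal{P}$ is a point, then $(k\mathcal{P})G = kG$. In the remaining case $S \neq 1$, and $k\mathcal{P}$ is connected, basic and not local. Take $E = \{[x \leqslant x] \mid x \in \mathcal{P}\}$. If $S$ does not act freely on $E$, then $(k\mathcal{P})G$ is representation-infinite by Proposition \ref{fixed}. If it does, Lemma \ref{poset} applies to any element of order $p$ in $S$, and Proposition \ref{subgroup} gives the same conclusion.
\end{proof}

\end{document}
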